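\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\om}{\omega}
\newcommand{\vp}{\varphi}
\newcommand{\al}{\alpha}
\newcommand{\pa}{\partial}
\newcommand{\bap}{\bar{\partial}}
\newcommand{\wg}{\wedge}
\newcommand{\bj}{\bar{j}}
\newcommand{\bl}{\bar{l}}
\newcommand{\so}{\sqrt{-1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Lee forms and holomorphic sectional curvature]{Lee forms, Stokes' theorem and constant holomorphic sectional curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Chen-Chen-Nie that a locally conformal K\"ahler metric on a compact manifold is K\"ahler if its holomorphic sectional curvature is a constant $c\leq 0$. The proof consists of one contraction of a K\"ahler curvature tensor and two applications of Stokes' theorem, with no division into cases. Their theorem on pointwise constant curvature follows from the same formulae. A separate local computation covers every $c\neq 0$ without compactness.
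\end{abstract}
\maketitle

\section{Introduction}

Let $(M,\om)$ be a connected Hermitian manifold of complex dimension $n$, and let $R$ be its Chern curvature tensor. The holomorphic sectional curvature in the direction of a nonzero $(1,0)$ vector $X$ is
$$H(X)=R(X,\bar X,X,\bar X)/|X|^4.$$
It is called pointwise constant if it depends only on the base point. By the classical theorem of Hawley \cite{H} and Igusa \cite{I}, a complete simply connected K\"ahler manifold with $H$ equal to a constant $c$ is, up to scale, holomorphically isometric to $\mathbb{CP}^n$, $\mathbb C^n$ or the complex hyperbolic space $\mathbb B^n$, according as $c>0$, $c=0$ or $c<0$.

Balas-Gauduchon \cite{BG} showed that on a compact surface the K\"ahler condition is automatic when $c\leq 0$. Chen-Chen-Nie obtained the same conclusion in every dimension for locally conformal K\"ahler (LCK) metrics. The purpose of this note is to give a simpler proof of their result.

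\begin{thm}[{\cite[Theorem 1.1]{CCN}}]\label{main}
If $(M,\om)$ is a compact LCK manifold and $H$ is a constant $c\leq 0$, then $\om$ is K\"ahler. Hence the universal cover is $\mathbb B^n$ when $c<0$ and $\mathbb C^n$ when $c=0$.
\end{thm}

The proof in \cite{CCN} has three stages. First, torsion identities are used to compare three Chern-Ricci forms, which produces a function $\vp$ with $d(\vp\om)=0$. Next, a case analysis on $\vp$ and $c$ shows that $\om$ is globally conformal K\"ahler. Finally, an elliptic equation for the conformal factor is shown to have only constant solutions, by different arguments for $c=0$ and $c<0$. Tang \cite{T} follows this plan for mixed curvature.

We keep the function $\vp$, but read it off from the Ricci form of a local K\"ahler metric, so that no torsion identities are needed. The second and third stages are replaced by the single line (\ref{key}), which is the main new point. In particular, we do not have to find a global conformal factor first. The companion result of \cite{CCN} is therefore not used, although it follows at once from the same formulae.

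\begin{thm}[{\cite[Theorem 1.2]{CCN}}]\label{pointwise}
If $(M,\om)$ is a compact LCK manifold and $H$ is pointwise constant and nonpositive, then $\om$ is globally conformal K\"ahler.
\end{thm}

There has been much recent progress on this subject. Huang-Wan \cite{HW} gave a second proof of Theorem \ref{main}, valid for all real $c$. They observe that the local K\"ahler metrics satisfy (\ref{curv}) below and so are Bochner-K\"ahler. They then apply the classification of compact Bochner-K\"ahler manifolds, Kamishima's uniformization theorem and Fried's theorem on similarity manifolds. We start from their identity, which we rederive, and use none of these three theorems. Wang-Zheng \cite{WZ} have since proved, by a much longer argument, that every compact Hermitian manifold with constant $H=c\neq0$ is K\"ahler; they credit the case $c<0$ to Qin-Tian. For $c=0$ the LCK hypothesis cannot be dropped, and without it even Chern flatness can fail \cite{QT}.

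Classification theorems can be avoided for $c>0$ as well. As a supplement, we prove the following local statement. Together with Theorem \ref{main}, it recovers the theorem of Huang-Wan.

\begin{prop}\label{local}
An LCK metric whose holomorphic sectional curvature is a nonzero constant is K\"ahler. Neither compactness nor completeness is assumed.
\end{prop}

\begin{remk}
We claim no priority for the statement of Proposition \ref{local}. For $n=3$ it is contained in \cite[Theorem C]{QT}. Also, according to the outline in \cite[Section 1]{WZ}, Lemma B.2 of that paper excludes nonzero torsion of the form $T(x,y)=a(x)y-a(y)x$ when $c\neq0$, and LCK torsion has this form. The proposition fails for $c=0$, by the complete examples on $\mathbb C^n$ in \cite{CCN}.
\end{remk}

Section 2 fixes notation and records an integral formula for the Lee form. Theorems \ref{main} and \ref{pointwise} are proved in section 3. Section 4 proves Proposition \ref{local} and is not needed for either theorem.

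\section{Lee form and local K\"ahler metrics}

Every Hermitian metric on a curve is K\"ahler, so we assume $n\geq2$. Write $\om=\so h_{i\bj}dz^i\wg d\bar z^j$, with summation over repeated indices. For a function $f$, put $f_i=\pa_if$ and $f_{i\bj}=\pa_i\pa_{\bj}f$. We use two facts from linear algebra: wedging with $\om$ is injective on $1$-forms, and
$$n\,\beta\wg\om^{n-1}=(\tr_\om\beta)\,\om^n$$
for every $(1,1)$ form $\beta=\so\beta_{i\bj}dz^i\wg d\bar z^j$, where $\tr_\om\beta=h^{i\bj}\beta_{i\bj}$.

\subsection{Local K\"ahler metrics}
The metric $\om$ is LCK if $d\om=\theta\wg\om$ for a closed real $1$-form $\theta$, the Lee form. On a coordinate ball we have $\theta=df$ with $f$ real, and then
$$g=e^{-f}h,\qquad \om_g=e^{-f}\om$$
is a K\"ahler metric. Its curvature $R^g_{i\bj k\bl}$ is symmetric in $i,k$ and in $j,l$, and its Ricci form $\rho^g=\so\, g^{k\bl}R^g_{i\bj k\bl}dz^i\wg d\bar z^j$ is closed.

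The Chern curvature of $h$ is $R_{i\bj k\bl}=-h_{p\bl}\pa_{\bj}\Gamma_{ik}^p$, where $\Gamma_{ik}^p=h^{p\bar q}\pa_ih_{k\bar q}$. Since $h=e^fg$, we have $\Gamma^p_{ik}=(\Gamma^g)^p_{ik}+f_i\delta^p_k$, and hence
\begin{align}\label{conf}
R_{i\bj k\bl}=e^f\big(R^g_{i\bj k\bl}-f_{i\bj}\,g_{k\bl}\big).
\end{align}

\subsection{An integral formula}
Let $\eta$ be the $(1,0)$ part of $\theta$, so that $\om$ is K\"ahler if and only if $\eta=0$. Define on all of $M$
$$\al=d(\so\,\bar\eta),\qquad \sigma=\tr_\om\al .$$
Locally $\eta=\pa f$ and $\al=\so\pa\bap f$. Thus $\al$ is an exact real $(1,1)$ form, and $\sigma=h^{i\bj}f_{i\bj}$ is real. The next lemma is the LCK case of an integral formula of Gauduchon \cite{G}.

\begin{lem}
On a compact LCK manifold,
\begin{align}\label{stokes1}
\int_M\sigma\,\om^n=-(n-1)\int_M|\eta|^2\om^n.
\end{align}
\end{lem}
\begin{proof}
By Stokes' theorem and $d\om^{n-1}=(n-1)(\eta+\bar\eta)\wg\om^{n-1}$,
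$$\int_M\al\wg\om^{n-1}=\int_M\so\,\bar\eta\wg d\om^{n-1}=-(n-1)\int_M\so\,\eta\wg\bar\eta\wg\om^{n-1}.$$
Multiplying by $n$ gives (\ref{stokes1}).
\end{proof}

\section{LCK metrics with nonpositive holomorphic sectional curvature}

In this section $(M,\om)$ is LCK and $H=c$ is pointwise constant, so $c$ is a smooth real function on $M$. Put
$$\kappa=2(n+1)c,\qquad \vp=\sigma+\kappa.$$
Up to the factor $n-1$, this is the function $\vp$ of \cite{CCN}, where the following lemma is obtained from the Chern-Ricci forms of $\om$.

\begin{lem}\label{closed}
On each coordinate ball, $\vp=Ae^{-f}$ for a real constant $A$.
\end{lem}
\begin{proof}
Let $B_{i\bj}=f_{i\bj}+c\,h_{i\bj}$. By (\ref{conf}), the condition $H=c$ says that
$$R^g(X,\bar X,X,\bar X)=B(X,\bar X)\,g(X,\bar X)$$
for all $(1,0)$ vectors $X$. Differentiate this polynomial identity with respect to $X^i,\bar X^j,X^k,\bar X^l$. By the symmetries of $R^g$ we get (compare \cite[Section 3]{HW})
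\begin{align}\label{curv}
4R^g_{i\bj k\bl}=B_{i\bj}g_{k\bl}+B_{k\bj}g_{i\bl}+B_{i\bl}g_{k\bj}+B_{k\bl}g_{i\bj}.
\end{align}
Contract with $g^{k\bl}$. The first three terms on the right give $(n+2)B_{i\bj}$, and the last gives $(h^{k\bl}B_{k\bl})h_{i\bj}=(\sigma+nc)h_{i\bj}$. Therefore
\begin{align}\label{ricci}
4\rho^g-(n+2)\al=\vp\,\om=(\vp e^f)\,\om_g.
\end{align}
The forms $\rho^g$, $\al$ and $\om_g$ are closed. So $d(\vp e^f)\wg\om_g=0$, and $\vp e^f$ is constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Here $\kappa\leq0$ is a constant. Let $P(t)=\sgn(t)\,|t|^{n-1}$, a continuous and strictly increasing function on $\mathbb R$. By Lemma \ref{closed}, the global form $P(\vp)\,\om^{n-1}$ is locally equal to $P(A)\,\om_g^{n-1}$, so it is smooth and closed. Since $\al$ is exact, Stokes' theorem gives
\begin{align}\label{stokes2}
\int_M\sigma\,P(\sigma+\kappa)\,\om^n=n\int_M\al\wg P(\vp)\,\om^{n-1}=0.
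\end{align}
Subtract $P(\kappa)$ times (\ref{stokes1}) from (\ref{stokes2}):
\begin{align}\label{key}
\int_M\sigma\,\big(P(\sigma+\kappa)-P(\kappa)\big)\,\om^n=(n-1)\,P(\kappa)\int_M|\eta|^2\om^n\ \leq\ 0.
\end{align}
As $P$ is strictly increasing, the integrand on the left is positive wherever $\sigma\neq0$. Hence $\sigma\equiv0$, and (\ref{stokes1}) gives $\eta\equiv0$. Thus $\om$ is K\"ahler. The universal cover is complete because $M$ is compact, and the Hawley-Igusa theorem identifies it with $\mathbb B^n$ or $\mathbb C^n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pointwise}]
By Lemma \ref{closed}, the zero set of $\vp$ is open and closed, and we conclude as in \cite{CCN}. If it is empty, then $|\vp|\,\om$, which is locally $|A|\,\om_g$, is a K\"ahler metric on $M$. Otherwise $\sigma=-\kappa\geq0$ everywhere, and (\ref{stokes1}) gives $\eta\equiv0$.
\end{proof}

\section{LCK metrics with nonzero holomorphic sectional curvature}

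For $c\neq0$, the Bianchi identity can take the place of integration. The first two steps below adapt the familiar computation showing that the scalar curvature of a Bochner-K\"ahler metric has holomorphic gradient (see \cite{Br}).

\begin{proof}[Proof of Proposition \ref{local}]
We work on a coordinate ball and show that $df=0$. Let $\nabla$ be the Levi-Civita connection of $g$, and put $u=ce^f$, which is nowhere zero. Then $B_{i\bj}=f_{i\bj}+ug_{i\bj}$, while (\ref{ricci}) and Lemma \ref{closed} read
\begin{align}\label{traces}
4g^{k\bl}R^g_{i\bj k\bl}=(n+2)f_{i\bj}+Ag_{i\bj},\qquad g^{k\bl}f_{k\bl}=A-2(n+1)u.
\end{align}
Since $\nabla_kf_{i\bl}$ is symmetric in $i,k$, the second equation gives $g^{k\bl}\nabla_kB_{i\bl}=-(2n+1)u_i$.

First, contract the Bianchi identity $\nabla_mR^g_{i\bj k\bl}=\nabla_kR^g_{i\bj m\bl}$ with $4g^{k\bl}$. Using (\ref{traces}) on the left and (\ref{curv}) on the right, we get
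\begin{align*}
(n+2)\nabla_mf_{i\bj}&=\nabla_mB_{i\bj}+\nabla_iB_{m\bj}-(2n+1)(u_mg_{i\bj}+u_ig_{m\bj})\\
&=2\nabla_mf_{i\bj}-2n(u_mg_{i\bj}+u_ig_{m\bj}),
\end{align*}
that is,
\begin{align}\label{third}
\nabla_mf_{i\bj}=-2(u_mg_{i\bj}+u_ig_{m\bj}).
\end{align}

Second, the curvature of $g$ has type $(1,1)$, so $\nabla_k\nabla_mf_{i\bj}$ is symmetric in $k,m$. By (\ref{third}) this means $(\nabla_ku_i)g_{m\bj}=(\nabla_mu_i)g_{k\bj}$. Contracting with $g^{m\bj}$ gives $(n-1)\nabla_ku_i=0$. As $\nabla_ku_i=u(\nabla_kf_i+f_if_k)$, we obtain
$$\pa_k\pa_if-(\Gamma^g)^p_{ki}f_p+f_if_k=0.$$

Now apply $\pa_{\bj}$ to this equation:
$$\nabla_kf_{i\bj}+g^{p\bl}R^g_{k\bj i\bl}f_p+f_{i\bj}f_k+f_if_{k\bj}=0.$$
Contract with $X^iX^k\bar Y^j$, where $g(X,\bar Y)=0$. The first term vanishes by (\ref{third}), and the second becomes $\frac12(f_{i\bj}X^i\bar Y^j)\,\pa f(X)$ by (\ref{curv}). Hence
$$\tfrac52\,(f_{i\bj}X^i\bar Y^j)\,\pa f(X)=0\qquad\text{whenever } g(X,\bar Y)=0.$$
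So every $X$ with $\pa f(X)\neq0$ is an eigenvector of $(f_{i\bj})$ relative to $g$. At each point of the open set $U=\{df\neq0\}$ such vectors are dense, so there is only one eigenvalue. Thus $\al=\lambda\om_g$ on $U$, where $n\lambda=A-2(n+1)ce^f$ by (\ref{traces}). Since $\al$ and $\om_g$ are closed, $d\lambda=0$ on $U$. As $c\neq0$, this gives $df=0$ on $U$. Therefore $U$ is empty and $\om$ is K\"ahler.
\end{proof}

\end{document}
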